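\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,booktabs,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newcommand{\area}{\mathrm{area}}
\newcommand{\dinv}{\mathrm{dinv}}
\newcommand{\defc}{\mathrm{defc}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Lyn}{\mathcal L}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\title{Arc Diagrams and a Skeleton Formula for \(q,t\)-Catalan\\ Polynomials in a Quadratic Deficit Range}
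\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the coefficient of the Schur polynomial \(s_{(a,b)}(q,t)\) in the
\(q,t\)-Catalan polynomial \(C_n(q,t)\), in terms of the deficit
\(d=\binom n2-a-b\). First, we replace Dyck sequences by arc diagrams and obtain
a signed partition formula for this coefficient whenever \(d\le a\).

Second, we decompose arc diagrams into Lyndon words and show that an area-like
statistic on these words is equidistributed modulo their size.

Third, we use the equidistribution to cancel the signs. For \(n\ge4\), the
coefficient counts explicit objects, called rigged skeletons, whenever
\(d\le a\) and \(d\le\frac29(n^2-3n+3)\). For \(n\ge8\) this gives the whole Schur
expansion in every deficit \(d\le\frac13\binom n2\). Earlier skeleton and string
formulas reached deficits \(2n-8\) and \(3n-15\).
\end{abstract}

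\section{Introduction}
\label{sec:introduction}

A symmetric polynomial in \(q\) and \(t\) is a linear combination of the strings
\[
 s_{(a,b)}(q,t)=\frac{q^{a+1}t^b-q^bt^{a+1}}{q-t},\qquad a\ge b\ge0 .
\]
For the \(q,t\)-Catalan polynomial the coefficients are nonnegative, but to our
knowledge no rule counts all of them. This paper gives a counting rule in a range
of total degrees whose width is quadratic in \(n\).

Garsia and Haiman introduced \(C_n(q,t)\) in~\cite{GH96}. Its Dyck-path formula,
and with it the symmetry of that formula, is due to Garsia and
Haglund~\cite{GH02}; see also~\cite{Hag08}. Nonnegativity of the Schur
coefficients follows from Haiman's theorem that \(C_n(q,t)\) is the character of
a \(GL_2\)-module~\cite{Hai02}. Bijective proofs of the symmetry were given
recently by Hawkes~\cite{Haw3} and by Baek, Hwang, La and Yang~\cite{BHLY}. We
use the symmetry as a known fact.

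Put \(M=\binom n2\), and call \(d=M-a-b\) the deficit of \(s_{(a,b)}\).
Section~\ref{sec:arcs} expresses \(C_n(q,t)\) as a sum over arc diagrams in an
interval. Separating the two ends of the interval gives
Theorem~\ref{thm:partition}, a signed partition formula for all coefficients
with \(d\le a\). Section~\ref{sec:lyndon} decomposes the diagrams into Lyndon
words and proves the equidistribution needed to remove the signs.

The main result is Theorem~\ref{thm:main}. For \(n\ge4\), it states that the
coefficient of \(s_{(a,b)}\) is a number of rigged skeletons whenever
\[
 d\le a\quad\text{and}\quad d\le\tfrac29(n^2-3n+3),
\]
and also, in every deficit, whenever \(b<\frac25(n-2)\). In particular, for
\(n\ge8\), Corollary~\ref{cor:main} gives the subtraction-free Schur expansion
\[
 C_n(q,t)\Big|_{\deg_{q,t}\ge 2M/3}
 =\sum_{\substack{\Sigma\text{ rigged skeleton}\\ d(\Sigma)\le M/3}}
 s_{(M-b(\Sigma)-d(\Sigma),\,b(\Sigma))}(q,t).
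\]

The earlier formulas of this kind cover ranges that are at most linear in \(n\).
Lee and Li treated \(d\le n-3\)~\cite{LL11}, and chain decompositions for bounded
deficit were built in~\cite{LLL18,HLLL20}. Hawkes proved a formula indexed by
special Dyck skeletons for \(d\le2n-8\)~\cite{Haw1}; that is the theorem we
extend. In~\cite{Haw2} he gave a string formula for \(d\le3n-15\) and a partition
formula for \(d\le2n-8\). He also proved there his flat-middle conjecture, which
concerns \(d\le M/3\) and says that the coefficients with \(b>d\) vanish in that
range. Our rule counts the remaining coefficients in the same range. It does not
reach all deficits, and it does not come with a raising map on Dyck sequences.
Section~\ref{sec:concluding} describes what is left.

Several ideas are borrowed. Separating the ends of an interval is in the spirit
of Brion's formula~\cite{Bri88}. Lyndon words in a monoid of Dyck-like paths,
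together with a divisibility property like ours, appear in Reineke's work on loop
quivers~\cite{Rei12}. We deduce our divisibility from a theorem of Kontsevich and
Soibelman~\cite{KS11}. Riggings and vacancy numbers are modeled on those of
Kirillov and Reshetikhin~\cite{KR88}.

Section~\ref{sec:definitions} collects the conventions and quoted results.
Sections~\ref{sec:arcs} and~\ref{sec:lyndon} develop the two tools above, and
Section~\ref{sec:skeletons} defines rigged skeletons and proves the formula.

\section{Definitions and conventions}
\label{sec:definitions}

\begin{notation}[Series conventions]
Intervals consist of integers. We write \((z)_k=\prod_{i=1}^k(1-z^i)\), use
\(\qb{m}{k}_q\) for the Gaussian binomial coefficient, and use \([x^K]F\) for
coefficient extraction. Rational functions of \(z\) are expanded at \(z=0\) unless
we say otherwise. For a power series \(F\) over \(\Q(z)\) without constant term,
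\(\Exp(F)=\exp\sum_{m\ge1}F_m/m\), where \(F_m\) is obtained by raising every
variable, including \(z\), to the \(m\)-th power. The map \(\Exp\) is injective,
turns sums into products, and sends a monomial \(y\) to \(1/(1-y)\).
\end{notation}

\begin{definition}[Dyck sequences]
A \emph{Dyck sequence} of length \(n\) is a sequence \(D=(x_1,\dots,x_n)\) of
nonnegative integers with \(x_1=0\) and \(x_{i+1}\le x_i+1\). Its statistics are
\[
 \area(D)=\sum_i x_i,\qquad
 \dinv(D)=\#\{i<j:x_i-x_j\in\{0,1\}\},
\]
and \(\defc(D)=M-\area(D)-\dinv(D)\). We set
\(C_n(q,t)=\sum_Dq^{\area(D)}t^{\dinv(D)}\). The \emph{content} of \(D\) is the
composition \((\alpha_0,\dots,\alpha_m)\) of \(n\) in which \(\alpha_k\) counts
the entries equal to \(k\). We put \(A_k=\sum_{i\ge k}\alpha_i\).
\end{definition}

For a fixed content, the subwords on the letters \(\{k-1,k\}\) are independent
binary words beginning with \(k-1\). This gives the standard
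formula~\cite[Chapter~3]{Hag08}
\begin{equation}\label{eq:content}
 \sum_{D\text{ of content }\alpha}q^{\dinv(D)}
 =\prod_{k=0}^m q^{\binom{\alpha_k}2}
  \prod_{k=1}^m\qb{\alpha_{k-1}-1+\alpha_k}{\alpha_k}_q .
\end{equation}

\begin{definition}[Schur coefficients]
Using \(C_n(q,t)=C_n(t,q)\)~\cite{GH02}, define \(c_n(b,d)\), for \(b,d\ge0\) with
\(2b+d\le M\), as the coefficient of \(s_{(M-b-d,b)}\) in \(C_n(q,t)\). Put
\(G_0=1\) and
\[
 G_n(u,z)=z^MC_n(1/z,u/z)
 =\sum_Du^{\dinv(D)}z^{\defc(D)}=\sum_Du^{\area(D)}z^{\defc(D)} .
\]
\end{definition}

A string \(s_{(a,b)}\) contributes \(z^d(u^b+\dots+u^a)\) to \(G_n\). Therefore
\begin{equation}\label{eq:difference}
 c_n(b,d)=[u^bz^d]\,(1-u)G_n\qquad(2b+d\le M).
\end{equation}

We quote one further result. It is the case of~\cite[Theorem~9]{KS11} in which
the series being twisted is a product of \(q\)-exponentials; see also the
discussion of admissible series in~\cite{GSWZ}.

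\begin{theorem}[Kontsevich--Soibelman]\label{thm:KS}
Let \(\Theta\) be a symmetric integer \(N\times N\) matrix, and put
\(\theta(\mathbf m)=\sum_i\Theta_{ii}m_i\). There are Laurent polynomials
\(\Omega_{\mathbf m}\in\Z[z,z^{-1}]\) such that
\[
 \sum_{\mathbf m\in\Z_{\ge0}^N}
 \frac{(-1)^{\theta(\mathbf m)}
 z^{(\mathbf m^T\Theta\mathbf m+\theta(\mathbf m))/2}}
 {(z)_{m_1}\cdots(z)_{m_N}}\,\mathbf y^{\mathbf m}
 =\Exp\Bigl(\frac1{1-z}\sum_{\mathbf m\ne0}
 \Omega_{\mathbf m}(z)\,\mathbf y^{\mathbf m}\Bigr).
\]
\end{theorem}

\section{Arc diagrams and a partition formula}
\label{sec:arcs}

\subsection{From Dyck sequences to arc diagrams}

\begin{definition}[Arc diagram]
Let \(S\subset\Z\) be finite. The integers outside \(S\) are \emph{gaps}, and the
maximal intervals inside \(S\) are \emph{runs}. An \emph{arc diagram} \(X\) with
\emph{support} \(S\) is a family of intervals \([\delta(p),p]\), \(p\in S\),
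called \emph{arcs}, such that:
\begin{enumerate}[label=(A\arabic*)]
\item \([\delta(p),p]\) contains at least one gap, and \([\delta(p)+1,p]\)
contains at most one;
\item \(\delta(p+1)\le\delta(p)\) whenever \(p,p+1\in S\).
\end{enumerate}
The diagram \emph{lies in} a set \(I\) if every arc is contained in \(I\). We list
the support as \(p_1<p_2<\cdots\), and put \(|X|=|S|\) and
\[
 \sigma(X)=\sum_{p\in S}p,\qquad
 \iota(X)=\sum_{p\in S}(p-\delta(p)),\qquad
 \wt(X)=u^{\iota(X)}z^{\sigma(X)-\iota(X)} .
\]
\end{definition}

Note that \(\iota(X)\ge|X|\). The translate \(X+g\) has weight \(z^{g|X|}\wt(X)\).
By (A1),
\begin{equation}\label{eq:twogaps}
 \text{if \(g\) and \(g+1\) are gaps, every arc ending after \(g\) lies in
 \([g,\infty)\).}
\end{equation}
Consider a run \([g+1,g+\beta]\). Let \(\beta^-\) be the length of the run ending
at \(g-1\), with \(\beta^-=0\) if \(g-1\) is a gap. Conditions (A1) and (A2) say
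that, along the run, \(g-\delta(p)\) is a weakly increasing sequence in
\([0,\beta^-+1]\). Different runs are independent. So, for a fixed support, this
run contributes the factor
\begin{equation}\label{eq:run}
 q^{\binom{\beta+1}2}\qb{\beta+\beta^-+1}{\beta}_q
\end{equation}
to \(\sum_Xq^{\iota(X)}\).

\begin{lemma}[Gluing]\label{lem:glue}
Let \(X'\) and \(X''\) be finite families of intervals, each interval having at
least two points, with \(X''\) lying in \([g,\infty)\). Suppose that either
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(X'\) lies in \((-\infty,g-1]\), or
\item \(X'\) lies in \((-\infty,g]\) and no interval of \(X''\) ends at \(g+1\).
\end{enumerate}
Then \(X'\cup X''\) is an arc diagram if and only if \(X'\) and \(X''\) are.
\end{lemma}
\begin{proof}
Condition (A2) never compares an interval of \(X'\) with one of \(X''\).
Condition (A1) for an arc depends only on which of its points are gaps. These are
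the same in the union as in the arc's own family, with one exception: the left
endpoint \(g\) of an arc of \(X''\) in case (b). Such an arc contains the gap
\(g+1\), so the status of \(g\) does not matter.
\end{proof}

\begin{proposition}[Arc formula]\label{prop:arc}
For \(n\ge0\), \(G_n\) is the sum of \(\wt(X)\) over the arc diagrams lying in
\([0,n-1]\).
\end{proposition}
\begin{proof}
Let \(n\ge1\). Send a content \((\alpha_0,\dots,\alpha_m)\) to
\(S=[1,n-1]\setminus\{A_1,\dots,A_m\}\). This is a bijection onto the subsets of
\([1,n-1]\). Since \(\area=A_1+\dots+A_m\), we have \(\sigma=M-\area\). Between the
gaps \(A_{k+1}\) and \(A_k\) there are \(\beta=\alpha_k-1\) points of \(S\). For
\(k<m\) we have \(\beta^-=\alpha_{k+1}-1\), and the arcs automatically lie in
\([0,n-1]\). For \(k=m\), lying in \([0,n-1]\) forces \(\delta(p)=0\), which gives
the factor \(q^{\binom{\alpha_m}2}\). Hence the product of the run factors
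is~\eqref{eq:content}, and \(\iota\) is distributed as \(\dinv\).
\end{proof}

We write \(G_\infty(u,z)\in\Z[[u,z]]\) for the sum of \(\wt(X)\) over the diagrams
lying in \([0,\infty)\).

\subsection{Connected diagrams and the boundary series}

A nonempty diagram is \emph{connected} if it is not a union of two nonempty
diagrams as in Lemma~\ref{lem:glue}(a). For a connected diagram \(B\), let
\([f(B),l(B)]\) be the smallest interval in which it lies. Every nonempty diagram
is uniquely the union of a connected diagram \(B\), its \emph{last component}, and
an arbitrary diagram lying in \((-\infty,f(B)-1]\). Put \(h(m)=m(m-1)/2\).

\begin{lemma}[Cost of a component]\label{lem:cost}
Let \(B\) be connected, with \(\kappa=|B|\), \(f=f(B)\), \(l=l(B)\) and
\(\wt(B)=u^bz^d\). Then \(E=2\kappa-(l-f)\) is nonnegative, and
\[
 b+2d\ge h(l)-h(f)+Ef+1 .
\]
\end{lemma}
\begin{proof}
We have \(b+2d=\sum_p(p+\delta(p))\). Translating by one increases both sides of
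the inequality by \(2\kappa\), so assume \(f=0\). Let the runs have lengths
\(\beta_1,\dots,\beta_s\), and let \(g_i\) be the gap just before run \(i\).
By~\eqref{eq:twogaps}, \(g_1\in\{0,1\}\). By~\eqref{eq:twogaps} and connectedness,
\(g_i-1=g_{i-1}+\beta_{i-1}\) for \(i\ge2\). Every gap in \([1,l]\) is therefore
one of the \(g_i\), so \(l\le\kappa+s\le2\kappa\).

All \(\delta(p)\) are nonnegative, and \(\delta(p)\ge g_{i-1}\) on run \(i\ge2\).
Thus
\[
 h(l)=\sum_{p\in S}(p-1)+\sum_{i=2}^s(g_{i-1}+\beta_{i-1})
 \le\sum_{p\in S}(p-1)+\sum_{p\in S}\delta(p)+(\kappa-1)=b+2d-1 .\qedhere
\]
\end{proof}

\begin{definition}[Boundary series]
Let \(\nu_K\) be the sum of \(\wt(X)\) over the diagrams with \(K\) arcs lying in
\((-\infty,-1]\). It is a polynomial in \(u\), divisible by \(u^K\), whose
coefficients are Laurent series in \(z^{-1}\). Put \(N_n^K=z^{nK}\nu_K\).
\end{definition}

We have \(\nu_0=1\). For \(K\ge1\), remove the last component and sum over
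translations:
\[
 \nu_K=\frac1{1-z^{-K}}\sum_{l(B)=-1,\ |B|\le K}\wt(B)\,N_{f(B)}^{K-|B|}.
\]
The sum is finite by Lemma~\ref{lem:cost}, so \(\nu_K\in\Q(z)[u]\). For instance,
\(\nu_1=-(uz^{-1}+u^2z^{-2})/(1-z)\). From now on these rational functions are
expanded at \(z=0\). Since \(1/(1-z^{-K})=-\sum_{i\ge1}z^{iK}\), we get
\begin{equation}\label{eq:Nrec}
 N_n^K=-\sum_{l(B)\ge n,\ |B|\le K}\wt(B)\,N_{f(B)}^{K-|B|}\qquad(K\ge1),
\end{equation}
where \(B\) ranges over connected diagrams.

\begin{proposition}[Separating the two ends]\label{prop:ends}
For \(0\le2k\le n\), the series
\[
 \varepsilon_{n,k}=G_n-G_\infty\sum_{K=0}^kN_n^K
\]
belongs to \(u^{k+1}\Z[[u,z]]\). Each of its monomials \(u^bz^d\) satisfies
\(b+2d>h(n)-h(\rho)\), where \(\rho=\max(0,n-2k-2)\).
\end{proposition}
\begin{proof}
For \(k<0\), set \(\varepsilon_{n,k}=G_n\). Classifying the diagrams in
\([0,\infty)\) by their last component gives
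\[
 G_n=G_\infty-\sum_{f(B)\ge0,\ l(B)\ge n}\wt(B)\,G_{f(B)} .
\]
A component occurring in~\eqref{eq:Nrec} with \(K\le k\) has
\(f(B)\ge n-2k\ge0\). Hence
\begin{equation}\label{eq:erec}
 \varepsilon_{n,k}=-\sum_{f(B)\ge0,\ l(B)\ge n}\wt(B)\,\varepsilon_{f(B),\,k-|B|}.
\end{equation}
We induct on \(k\). Fix \(B\) and use the notation of Lemma~\ref{lem:cost}. Since
\(2(k-\kappa)\le n-2\kappa\le f\), the induction hypothesis applies to
\(\varepsilon_{f,k-\kappa}\) whenever \(\kappa\le k\). As \(u^\kappa\) divides
\(\wt(B)\), the first assertion follows.

Put \(\rho'=\min\bigl(f,\max(0,f-2(k-\kappa)-2)\bigr)\). The monomials of
\(\varepsilon_{f,k-\kappa}\) satisfy \(b+2d\ge h(f)-h(\rho')\). This holds by
induction if \(\kappa\le k\), and because \(\rho'=f\) if \(\kappa>k\). Now
\[
 f-2(k-\kappa)-2=(n-2k-2)+(l-n)+E,
\]
so \(\rho'\le\rho+(l-n)+E\). Using \(h(m+1)-h(m)=m\), first with \(\rho'\le f\) and
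then with \(\rho\le n\), we obtain
\[
 h(\rho')\le h(\rho+l-n)+Ef\le h(\rho)+h(l)-h(n)+Ef .
\]
By Lemma~\ref{lem:cost}, every monomial of the \(B\)-term in~\eqref{eq:erec}
therefore has
\[
 b+2d\ge h(l)+Ef+1-h(\rho')\ge h(n)-h(\rho)+1 .\qedhere
\]
\end{proof}

\subsection{The area expansion and the partition formula}

Let \(\lambda=(\lambda_k)_{k\ge1}\) and \(\mu=(\mu_k)_{k\ge1}\) range over finitely
supported sequences of nonnegative integers. Put \(\alpha_k=\lambda_k+\mu_k\) and
\(A_k=\sum_{i\ge k}\alpha_i\), and define
\begin{gather}
 \mathcal A(u,z,Q)=\sum_{\lambda,\mu}
 \frac{(-1)^{\sum\mu_k}\,u^{\sum k\alpha_k}\,Q^{A_1-\lambda_1}\,z^{\mathcal E}}
 {\prod_k(z)_{\lambda_k}(z)_{\mu_k}},\label{eq:A}\\
 \mathcal E=\sum_{k\ge1}\Bigl(\binom{\mu_k}2-\mu_k(A_k+k-1)\Bigr)
 -\sum_{k\ge2}\lambda_k(A_{k-1}+k-1).\notag
\end{gather}
Each power of \(u\) arises from finitely many terms.

\begin{proposition}[Area expansion]\label{prop:area}
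We have \(\mathcal A(u,z,Q)=G_\infty\sum_{K\ge0}Q^K\nu_K\). In particular,
\(G_\infty=\prod_{i\ge0}(1-uz^i)^{-1}\).
\end{proposition}
\begin{proof}
Use \(G_n=\sum_Du^{\area(D)}z^{\defc(D)}\). For a fixed content,
\[
 M-\area-\sum_k\binom{\alpha_k}2=\sum_{i<k}(\alpha_i-1)\alpha_k .
\]
Apply~\eqref{eq:content} with \(q=1/z\). The content contributes
\[
 u^{\sum k\alpha_k}\prod_{k\ge1}z^{\alpha_kT_k}
 \qb{\alpha_{k-1}-1+\alpha_k}{\alpha_k}_z,
 \qquad T_k=\sum_{i\le k-2}(\alpha_i-1).
\]
By the \(q\)-binomial theorem, the \(k\)-th factor equals
\[
 \sum_{\lambda_k+\mu_k=\alpha_k}
 \frac{(-1)^{\mu_k}z^{\binom{\mu_k}2+\lambda_kT_k+\mu_k(T_k+\alpha_{k-1})}}
 {(z)_{\lambda_k}(z)_{\mu_k}} .
\]
This sum vanishes if \(\alpha_{k-1}=0<\alpha_k\). So, for \(n>b\), the coefficient
of \(u^b\) may be computed by summing over all \((\alpha_k)_{k\ge1}\) with
\(\sum k\alpha_k=b\), where \(\alpha_0=n-A_1\ge1\). We have \(T_1=0\),
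\(T_k=n-A_{k-1}-k+1\) for \(k\ge2\), and \(T_k+\alpha_{k-1}=n-A_k-k+1\) for
\(k\ge1\). Hence \([u^b]G_n=[u^b]\mathcal A(u,z,z^n)\) for \(n>b\).

For \(n\ge2b\), Proposition~\ref{prop:ends} with \(k=b\) gives
\([u^b]G_n=[u^b]G_\infty\sum_Kz^{nK}\nu_K\). The coefficients of \(u^b\) on the two
sides of the claimed identity are polynomials in \(Q\) over \(\Q((z))\). They agree
at \(Q=z^n\) for all large \(n\), so they are equal. At \(Q=0\) only \(\lambda_1\)
survives in~\eqref{eq:A}, and Euler's identity gives the product.
\end{proof}

The product formula for \(G_\infty\) is known; a bijective proof is
in~\cite{LW09}. We use it in the form \((1-u)G_\infty(u,z)=G_\infty(uz,z)\).

\begin{theorem}[Partition formula]\label{thm:partition}
Let \(n\ge2\) and \(2b+d\le M\). If \(b+2d\le M\), or if \(b<\lfloor n/2\rfloor\),
then
\[
 c_n(b,d)=[u^bz^d]\;G_\infty(uz,z)\sum_{K=0}^{\lfloor n/2\rfloor-1}N_n^K,
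 \qquad G_\infty(uz,z)=\prod_{i\ge1}\frac1{1-uz^i}.
\]
\end{theorem}
\begin{proof}
Take \(k=\lfloor n/2\rfloor-1\) in Proposition~\ref{prop:ends}. Then \(\rho\le1\),
so \(h(\rho)=0\), and \(u^bz^d\) does not occur in \((1-u)\varepsilon_{n,k}\). Now
apply~\eqref{eq:difference}.
\end{proof}

With \(a=M-b-d\), the condition \(b+2d\le M\) reads \(d\le a\).

\section{Balanced diagrams and Lyndon words}
\label{sec:lyndon}

\subsection{The monoid of balanced diagrams}

\begin{definition}[Balanced diagram]
A diagram \(X\) with \(\kappa\) arcs is \emph{balanced} if
\(2j\le p_j\le2\kappa\) for every \(j\). Its \emph{excess} is
\(e(X)=\sum_j(p_j-2j)\). The \emph{product} of two balanced diagrams is
\(XX'=X\cup(X'+2|X|)\). A nonempty balanced diagram is \emph{prime} if it is not a
product of two nonempty balanced diagrams.
\end{definition}

By~\eqref{eq:twogaps}, a balanced diagram lies in \([0,2\kappa]\).

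\begin{lemma}[Unique factorization]\label{lem:free}
The balanced diagrams form a free monoid on the primes. The statistics
\(|\cdot|\), \(\iota\) and \(e\) are additive.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:glue}(b) shows that \(XX'\) is a diagram. It is balanced, and the
statistics add. By the same lemma, a balanced diagram has a left factor with
\(j\ge1\) arcs exactly when \(p_j=2j\) and all later arcs lie in \([2j,\infty)\).
The indices \(j\) with this property in \(XX'\) are those of \(X\), together with
those of \(X'\) increased by \(|X|\). Cutting at all such indices therefore gives
the only factorization into primes.
\end{proof}

\begin{lemma}[Bounds]\label{lem:bounds}
A balanced diagram with \(\kappa\ge1\) arcs satisfies
\(0\le e\le\binom\kappa2\) and \(\iota\le e+3\kappa-1\).
\end{lemma}
\begin{proof}
The first claim follows from \(2j\le p_j\le\kappa+j\). For a run of length
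\(\beta\), let \(\beta^+\) be the length of the run that follows it after exactly
one gap, or \(0\) if there is none. Summing over runs, we have
\(\sum\beta\beta^-=\sum\beta\beta^+\). So the degrees in~\eqref{eq:run} give
\[
 \iota\le\sum\Bigl(\binom\beta2+2\beta+\beta\beta^+\Bigr).
\]
The quantity \(p_j-2j\) drops by one at each step along a run, and it is unchanged
across a single gap. Its value \(y\) at the end of a run therefore satisfies
\(y\ge\max(0,\beta^+-1)\). The last run has \(\beta^+=0\), so
\[
 e=\sum\Bigl(\binom\beta2+\beta y\Bigr)
 \ge1+\sum\Bigl(\binom\beta2+\beta\beta^+-\beta\Bigr).
\]
Subtracting gives the second claim.
\end{proof}

\begin{definition}[Lyndon words]
Fix a total order on the primes. Let \(\Lyn\) be the set of nonempty words in the
primes that are lexicographically smaller than each of their proper rotations. We
identify a word with its product. In formulas involving \(w\in\Lyn\), we abbreviate
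\(\kappa=|w|\), \(\iota=\iota(w)\) and \(e=e(w)\).
\end{definition}

Every word is uniquely a weakly decreasing product of Lyndon words~\cite{CFL58}.
Balanced diagrams thus correspond to finite multisets of elements of \(\Lyn\), and
the three statistics are additive.

\begin{example}[Small Lyndon words]\label{ex:small}
For \(\kappa=1\) there are two words, with \(e=0\) and \(\iota=1,2\). For
\(\kappa=2\) there are three primes with support \(\{3,4\}\), having \(e=1\) and
\(\iota=3,4,5\). There are two primes with support \(\{2,4\}\), having \(e=0\) and
\(\iota=4,5\). There is also one word with two letters, having \(e=0\) and
\(\iota=3\).
\end{example}

\subsection{Decomposition and equidistribution}

\begin{proposition}[Lyndon decomposition]\label{prop:decomp}
Arc diagrams with \(K\ge1\) arcs are in bijection with multisets of pairs
\((w,i)\in\Lyn\times\Z\) satisfying \(\sum\kappa=K\). Under the bijection,
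\[
 \iota(X)=\sum\iota,\qquad\sigma(X)=K(K+1)+\sum(e+i\kappa).
\]
The smallest \(i\) that occurs is \(\min_j(p_j-2j)\), and the largest is
\(p_K-2K\).
\end{proposition}
\begin{proof}
Group the arcs according to the value \(i=\min_{j'\ge j}(p_{j'}-2j')\), which is
weakly increasing in \(j\). Suppose the group with value \(i\) has indices
\(J+1,\dots,J+J'\). On this group \(p_j-2j\ge i\), with equality at \(j=J+J'\).
Any earlier group ends at or before \(i-1+2J\). Hence \(i+2J\) and \(i+2J+1\) are
gaps. By~\eqref{eq:twogaps} and Lemma~\ref{lem:glue}(a), the group has the form
\(X_i+(i+2J)\) with \(X_i\) balanced.

Conversely, take balanced diagrams \((X_i)_{i\in\Z}\), almost all empty, and
translate \(X_i\) by \(i+2\sum_{i'<i}|X_{i'}|\). The translates lie in disjoint
intervals, so their union is a diagram, and its groups are these translates. We
have
\[
 \sigma(X)-K(K+1)=\sum_j(p_j-2j)=\sum_i\bigl(e(X_i)+i|X_i|\bigr).
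\]
Finally, factor each \(X_i\) into Lyndon words \(w\) and record the pairs
\((w,i)\).
\end{proof}

Define
\begin{equation}\label{eq:LR}
 L(x)=\Exp\Bigl(\sum_{w\in\Lyn}\frac{x^\kappa u^\iota z^{e}}{1-z^\kappa}\Bigr),
 \qquad
 R(x)=\Exp\Bigl(-\sum_{w\in\Lyn}\frac{x^\kappa u^\iota z^{e-\iota}}{1-z^\kappa}\Bigr).
\end{equation}

\begin{corollary}[Product form of the boundary series]\label{cor:N}
We have \(z^{K^2}\nu_K=[x^K]R(xz)\), and hence \(N_n^K=z^{K(n+1-K)}[x^K]R(x)\).
For \(K\ge1\), every exponent of \(z\) in \(N_n^K\) is at least \(K(n-2-K)+1\).
\end{corollary}
\begin{proof}
A diagram with \(K\) arcs lies in \((-\infty,-1]\) exactly when all its pairs have
\(i\le-1-2K\). Shifting \(i\) by \(1+2K\) gives
\[
 \nu_K=z^{-K^2}[x^K]\Exp\Bigl(\sum_{w\in\Lyn}
 \frac{x^\kappa u^\iota z^{e-\iota}}{1-z^{-\kappa}}\Bigr)
\]
as series in \(z^{-1}\), and so as rational functions. The exponential on the
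right is \(R(xz)\). At \(z=0\),
\(R(x)=\prod_w\prod_{i\ge0}(1-x^\kappa u^\iota z^{e-\iota+i\kappa})\).
Lemma~\ref{lem:bounds} gives \(e-\iota\ge1-3\kappa\), so all exponents of \(z\) in
\([x^K]R\) are at least \(1-3K\).
\end{proof}

\begin{proposition}[Equidistribution]\label{prop:equi}
Among the words \(w\in\Lyn\) with given values of \(\kappa\) and \(\iota\), the
excess \(e\) takes each residue modulo \(\kappa\) equally often.
\end{proposition}
\begin{proof}
Let \(\mathcal A^\sharp\) be obtained from \(\mathcal A\) by replacing each \(Q^K\)
with \(x^Kz^{K^2}\). By Proposition~\ref{prop:area} and Corollary~\ref{cor:N},
\begin{equation}\label{eq:sharp}
 \mathcal A^\sharp=G_\infty R(xz)
 =\Exp\Bigl(\frac u{1-z}-\sum_{w\in\Lyn}
 \frac{x^\kappa u^\iota z^{e-\iota+\kappa}}{1-z^\kappa}\Bigr).
\end{equation}

On the other hand, \(\mathcal A^\sharp\) is the sum~\eqref{eq:A} with \(Q=x\) and
with \(\mathcal E\) replaced by \(\mathcal E+(A_1-\lambda_1)^2\). Modulo a fixed
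power of \(u\), only finitely many \(\lambda_k,\mu_k\) are involved; collect them in
a vector \(\mathbf m\). The exponent of \(z\) is \(\sum_k\binom{\mu_k}2\) plus an
integer polynomial of degree two without constant term. It therefore equals
\((\mathbf m^T\Theta\mathbf m+\theta(\mathbf m))/2\) plus an integer linear form,
where \(\Theta\) is a symmetric integer matrix whose diagonal entries are odd
exactly at the coordinates \(\mu_k\). In particular, the sign in~\eqref{eq:A} is
\((-1)^{\theta(\mathbf m)}\).

Thus \(\mathcal A^\sharp\) is the series of Theorem~\ref{thm:KS}, with each \(y_i\)
replaced by a monomial in \(x,u,z^{\pm1}\) divisible by \(u\). This substitution
commutes with \(\Exp\). So each coefficient of \(x^\kappa u^\iota\) inside the
exponential in~\eqref{eq:sharp} belongs to \((1-z)^{-1}\Z[z,z^{-1}]\). Hence
\(1+z+\dots+z^{\kappa-1}\) divides \(\sum z^{e}\), where the sum is over the words
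with the given \(\kappa\) and \(\iota\). This divisibility is equivalent to the
assertion.
\end{proof}

\section{\texorpdfstring{Rigged skeletons and the \(q,t\)-Catalan formula}{Rigged skeletons and the q,t-Catalan formula}}
\label{sec:skeletons}

\subsection{Heads and rigged skeletons}

\begin{definition}[Head]
A \emph{head} is a diagram \(H\) lying in \([0,\infty)\) whose support
\(p_1<\dots<p_k\) satisfies \(p_j-2j\ge p_k-2k\) for \(0\le j\le k\), where
\(p_0=0\). Put \(\ell(H)=p_k\). The empty diagram is a head with \(\ell=0\).
\end{definition}

\begin{lemma}[Head decomposition]\label{lem:head}
A head with \(\ell=\ell(H)\) has \(\iota(H)\ge\ell/2\) and
\(\sigma(H)\ge\ell(\ell+2)/4\). Moreover,
\[
 G_\infty(uz,z)=\sum_H\sum_{K\ge0}
 u^{\iota(H)}z^{\sigma(H)+K(\ell(H)+K+2)}\,[x^K]L(x).
\]
\end{lemma}
\begin{proof}
The definition gives \(k\ge\ell/2\) and \(p_{k-j}\ge\ell-2j\). So
\(\iota(H)\ge\ell/2\), and \(\sigma(H)\) is at least the sum of the positive terms
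of \(\ell,\ell-2,\dots\). That sum is at least \(\ell(\ell+2)/4\).

Replacing \(u\) by \(uz\) turns \(\wt(X)\) into \(u^{\iota(X)}z^{\sigma(X)}\).
Given \(X\) lying in \([0,\infty)\), let \(k\ge0\) be the last index at which
\(p_j-2j\) is minimal, again with \(p_0=0\). The first \(k\) arcs form a head
\(H\), and \(p_{k+j}\ge\ell+2j+1\) for \(j\ge1\). By~\eqref{eq:twogaps} and
Lemma~\ref{lem:glue}(a), this writes \(X\) uniquely as \(H\cup(Y+\ell)\), where
\(Y\) is an arbitrary diagram whose support satisfies \(p_j-2j\ge1\).

Under Proposition~\ref{prop:decomp}, these \(Y\) correspond to the multisets in
which every \(i\) is at least \(1\). Lower each \(i\) by one. If \(|Y|=K\), then
\(\sigma(Y+\ell)=K(\ell+K+2)+\sum(e+i\kappa)\) with all \(i\ge0\). These multisets
are enumerated by \(L(x)\).
\end{proof}

\begin{definition}[Rigged skeleton]\label{def:skeleton}
A \emph{rigged skeleton} \(\Sigma\) of order \(n\) consists of a head \(H\) and a
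finite multiset of pairs \((w,r)\in\Lyn\times\Z\), subject to the following
conditions. With \(K=\sum\kappa\), the \emph{vacancy number}
\[
 P=n-1-\ell(H)-2K
\]
is at least \(2\), and each pair \((w,r)\) satisfies one of
\begin{enumerate}[label=(R\arabic*)]
\item \(e\le r<\binom{\kappa-1}2\) and \(r\equiv e\pmod\kappa\);
\item \(\binom{\kappa-1}2\le r<e-\iota+\kappa P\) and
\(r\equiv e-\iota\pmod\kappa\).
\end{enumerate}
Its statistics are
\[
 b(\Sigma)=\iota(H)+\sum\iota,\qquad
 d(\Sigma)=\sigma(H)+K(\ell(H)+K+2)+\sum r .
\]
\end{definition}

There are finitely many rigged skeletons of each order, and every \emph{rigging}
\(r\) is nonnegative.

\subsection{The skeleton formula}

Put \(\Delta_n=\frac29(n^2-3n+3)\).

\begin{theorem}[Rigged skeleton formula]\label{thm:main}
Let \(n\ge4\), and let \(b,d\ge0\) satisfy \(2b+d\le M\). Suppose that either
\begin{enumerate}[label=\textup{(\roman*)}]
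\item \(b+2d\le M\) and \(d\le\Delta_n\), or
\item \(b<\frac25(n-2)\).
\end{enumerate}
Then the coefficient of \(s_{(M-b-d,b)}(q,t)\) in \(C_n(q,t)\) is the number of
rigged skeletons \(\Sigma\) of order \(n\) with \(b(\Sigma)=b\) and
\(d(\Sigma)=d\).
\end{theorem}
\begin{proof}
Call a monomial \(u^{b'}z^{d'}\) \emph{negligible} if both \(d'>\Delta_n\) and
\(b'\ge\frac25(n-2)\). Under either hypothesis, \(u^bz^d\) is not negligible and
Theorem~\ref{thm:partition} applies. By that theorem and Lemma~\ref{lem:head},
\(c_n(b,d)\) is the coefficient of \(u^bz^d\) in the sum of the terms
\begin{equation}\label{eq:term}
 u^{\iota(H)}z^{\sigma(H)+K_1(\ell+K_1+2)}\,\bigl([x^{K_1}]L(x)\bigr)\,N_n^{K_2}.
\end{equation}
Here \(H\) is a head, \(\ell=\ell(H)\), \(K_1\ge0\), and
\(0\le K_2\le\lfloor n/2\rfloor-1\). Put \(K=K_1+K_2\) and \(P=n-1-\ell-2K\). We
show that, up to negligible monomials, this sum enumerates rigged skeletons.

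We use two estimates. Every monomial of~\eqref{eq:term} has
\begin{equation}\label{eq:bbound}
 b'\ge\ell/2+K=(n-1-P)/2 .
\end{equation}
Also, for every \(J\ge0\), Lemma~\ref{lem:head} gives
\begin{equation}\label{eq:prefactor}
 \sigma(H)+J(\ell+J+2)\ge\frac{(\ell+2J)(\ell+2J+2)}4+J .
\end{equation}

\paragraph{Terms with \(P\le1\).}
Put \(y=n-2-2K_2\ge0\). Then \(\ell+2K_1\ge y\), and
\(K_2(n-2-K_2)=((n-2)^2-y^2)/4\). The series \(L\) has no negative powers of \(z\).
By~\eqref{eq:prefactor} with \(J=K_1\) and Corollary~\ref{cor:N}, every monomial
of~\eqref{eq:term} has
\[
 d'\ge\frac{(n-2)^2}4+\frac y2+\min(K_2,1)
 \ge\frac{(n-2)^2}4+1=\Delta_n+\frac{(n-6)^2+12}{36}.
\]
The second inequality uses \(y=n-2\ge2\) when \(K_2=0\). By~\eqref{eq:bbound},
\(b'\ge(n-2)/2\). All these monomials are negligible.

\paragraph{Terms with \(P\ge2\).}
Now \(K\le\lfloor n/2\rfloor-1\), so every splitting \(K=K_1+K_2\) occurs. We have
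\[
 K_1(\ell+K_1+2)+K_2(n+1-K_2)=K(\ell+K+2)+K_2P .
\]
By Corollary~\ref{cor:N}, the terms with given \(H\) and \(K\) therefore add up to
\begin{equation}\label{eq:HK}
 u^{\iota(H)}z^{\sigma(H)+K(\ell+K+2)}\,[x^K]\,L(x)R(xz^P).
\end{equation}
By~\eqref{eq:LR},
\[
 L(x)R(xz^P)=\Exp\Bigl(\sum_{w\in\Lyn}x^\kappa u^\iota\,
 \frac{z^e-z^{e-\iota+\kappa P}}{1-z^\kappa}\Bigr).
\]
Fix \(\kappa\) and \(\iota\), and let \(w\) range over the words with these values.
The coefficient of \(x^\kappa u^\iota z^r\) inside the exponential is
\begin{equation}\label{eq:count}
 \#\{w:e\equiv r,\ e\le r\}-\#\{w:e-\iota\equiv r,\ e-\iota+\kappa P\le r\},
\end{equation}
with congruences modulo \(\kappa\).

Suppose \(r\ge\binom{\kappa-1}2\). Then \(e\le\binom\kappa2\le r+\kappa-1\), so
\(e\equiv r\) already implies \(e\le r\). By Proposition~\ref{prop:equi}, the first
count in~\eqref{eq:count} equals \(\#\{w:e-\iota\equiv r\}\). The difference is
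then the number of \(w\) for which \((w,r)\) satisfies (R2).

Suppose instead \(r<\binom{\kappa-1}2\). The first count is the number of \(w\) for
which \((w,r)\) satisfies (R1). Call the pairs in the second count \emph{bad}.
Together the two cases give
\begin{equation}\label{eq:split}
 L(x)R(xz^P)=
 \prod_{(w,r)\text{ satisfying (R1) or (R2)}}\frac1{1-x^\kappa u^\iota z^r}
 \prod_{(w,r)\text{ bad}}(1-x^\kappa u^\iota z^r).
\end{equation}
When the first product alone is substituted into~\eqref{eq:HK}, it gives the sum
of \(u^{b(\Sigma)}z^{d(\Sigma)}\) over the rigged skeletons with this \(H\) and
\(K\).

\paragraph{Bad pairs.}
It remains to show that a monomial of~\eqref{eq:HK} using a bad pair is
negligible. By Lemma~\ref{lem:bounds}, a bad pair satisfies
\[
 \kappa(P-3)+1\le r\le\binom{\kappa-1}2-1=\frac{\kappa(\kappa-3)}2 .
\]
Hence \(\kappa\ge2P-2\). Since \(P\ge2\), it follows that
\[
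 \kappa+r\ge\kappa(P-2)+1\ge2(P-1)(P-2)+1 .
\]
In particular, \(\kappa+r>0\) for every pair in~\eqref{eq:split}. The sizes
\(\kappa\) of the pairs used in the monomial add up to \(K\).
Apply~\eqref{eq:prefactor} with \(J=K\) and \(\ell+2K=n-1-P\). This gives
\begin{align*}
 d'&\ge\frac{(n-P)^2-1}4+\sum(\kappa+r)\\
 &\ge\frac{(n-P)^2-1}4+2(P-1)(P-2)+1
 =\Delta_n+\frac{(n-9P+12)^2+3}{36}.
\end{align*}
The bad pair also gives \(b'\ge\kappa\ge2P-2\). With~\eqref{eq:bbound}, this yields
\[
 5b'\ge2(n-1-P)+(2P-2)=2n-4 .
\]
The monomial is negligible, and the theorem follows.
\end{proof}

\begin{corollary}[All slices of deficit at most \(M/3\)]\label{cor:main}
For \(n\ge8\),
\[
 C_n(q,t)\Big|_{\deg_{q,t}\ge 2M/3}
 =\sum_{\Sigma}s_{(M-b(\Sigma)-d(\Sigma),\,b(\Sigma))}(q,t),
\]
where \(\Sigma\) ranges over the rigged skeletons of order \(n\) with
\(d(\Sigma)\le M/3\). Every index in the sum is a partition.
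\end{corollary}
\begin{proof}
We have \(\Delta_n-M/3=(n^2-9n+12)/18>0\). If \(d\le M/3\) and \(2b+d\le M\), then
\(b+2d\le(M+3d)/2\le M\). So Theorem~\ref{thm:main}(i) gives every coefficient in
these degrees.

We must also check that each skeleton in the sum has
\(2b(\Sigma)+d(\Sigma)\le M\). It is enough to show \(b(\Sigma)\le d(\Sigma)\). A
head lies in \([0,\infty)\), so \(\iota(H)\le\sigma(H)\). By
Lemma~\ref{lem:bounds}, each word has
\(\iota\le\binom\kappa2+3\kappa-1\le\kappa(\kappa+2)\), so
\(\sum\iota\le K(K+2)\). The riggings are nonnegative, and the inequality follows.
\end{proof}

\begin{remark}[Comparison with earlier ranges]
For every \(n\ge4\), both \(2n-8\) and \(3n-15\) are at most
\(\min(\Delta_n,M/3)\). For example, \(M/3-(3n-15)=(n-9)(n-10)/6\). So
Theorem~\ref{thm:main} covers every slice in the ranges of~\cite{Haw1,Haw2}, and
it covers further complete slices for all \(n\ge12\). For \(n=100\), the earlier
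bounds are \(192\) and \(285\), while Corollary~\ref{cor:main} reaches deficit
\(1650\). The inequality \(b(\Sigma)\le d(\Sigma)\) recovers, for \(n\ge8\), the
flat middle coefficients established in~\cite{Haw2}.
\end{remark}

\begin{example}[The slice \(n=9\), \(d=10\)]
Only the words of Example~\ref{ex:small} are needed. The rigged skeletons are as
follows.
\begin{center}
\begin{tabular}{llll}
\toprule
support of \(H\) & \(K\) & \(P\) & values of \(b(\Sigma)\)\\
\midrule
\(\varnothing\) & 2 & 4 & \(2,2,3,3,3,4,4,5\)\\
\(\{1,2\}\) & 1 & 4 & \(4\)\\
\(\{1,3\}\) & 1 & 3 & \(3,4,4,5,5,6\)\\
\(\{1,4,5\}\) & 0 & 3 & \(4,5,6\)\\
\(\{2,3,5\}\) & 0 & 3 & \(4,5,5,6,6,6,7,7,7,8,8,9\)\\
\(\{1,2,3,4\}\) & 0 & 4 & \(10\)\\
\bottomrule
\end{tabular}
\end{center}
Hence \(c_9(b,10)=2,4,7,6,5,3,2,1,1\) for \(b=2,\dots,10\). These numbers agree
with the starting areas of the \(31\) strings listed in~\cite[Appendix~A]{Haw1}.
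\end{example}

\section{Concluding remarks}
\label{sec:concluding}

The natural goal is a counting rule for every Schur coefficient of \(C_n(q,t)\),
and we have not reached it. Outside case (ii) of Theorem~\ref{thm:main}, the
method meets two obstacles. When \(d>a\), the error term of
Proposition~\ref{prop:ends} can contribute. It comes from chains of overlapping
components that stretch across the whole interval. When \(\Delta_n<d\le a\), the
signed formula of Theorem~\ref{thm:partition} still holds, but the bad pairs
in~\eqref{eq:split} can contribute. Canceling them would give a positive rule on
the whole region \(d\le a\).

Our proof is also not bijective. It counts strings without assigning Dyck
sequences to them, whereas~\cite{Haw1} constructs such an assignment for the lower
half of each slice in its range. A first step would be an explicit permutation of
\(\Lyn\) that preserves \(\kappa\) and \(\iota\) and raises \(e\) by one modulo
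\(\kappa\). Proposition~\ref{prop:equi} shows that such a permutation exists, and
constructing one would remove the use of Theorem~\ref{thm:KS}.

\end{document}
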